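\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem*{claim}{Claim}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\mms}{\mathsf{mms}}
\newcommand{\half}{\tfrac{1}{2}}

\title{Short Proofs of Approximate MMS Guarantees\\ on Restricted Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider indivisible goods that form the vertices of a graph and must be
handed out in connected bundles. Bla\v{z}ej, D\k{e}bski, Lonc, Piecyk, and
Rz\k{a}\.{z}ewski proved that all agents can be guaranteed $\frac12$ of their
maximin shares on block-cactus graphs, $\frac14$ on complete multipartite
graphs, and $\frac{3}{7\cdot 2^k-3}$ on split graphs with at most $2^k$ types
of agents.

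We give short, self-contained proofs of all three theorems. They use no earlier
approximation result and no procedure for distributing agents among components.
Each proof yields the ratio $\frac12$. In particular, the guarantee for split
graphs no longer depends on the number of types.
\end{abstract}

\section{Introduction}

The mathematical theory of fair division, begun by Steinhaus~\cite{steinhaus},
asks how to share goods among agents who value them differently. For
indivisible goods, a standard benchmark is the \emph{maximin share} of
Budish~\cite{budish}. It is the largest value that one of $n$ agents can secure
if she splits the goods into $n$ parts and is left with the worst one.
Procaccia and Wang~\cite{pw} showed that it may be impossible to give all
agents their maximin shares, although two thirds of each share can always be
provided. Better fractions have been found since, for instance by Akrami and
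Garg~\cite{ag} and by Huang and Zhou~\cite{hz}.

Bouveret et al.~\cite{bouveret} introduced a version of the problem in which
the goods are the vertices of a graph. All parts must then be connected, both
in the allocation and in the definition of the share. The full share can be
guaranteed on trees~\cite{bouveret}, a fraction $\frac{\sqrt5-1}{2}$ on cycles
(Lonc and Truszczynski~\cite{lt}), and a fraction depending only on $d$ on
graphs with no induced star with $d$ edges (Lonc~\cite{lonc}). Bla\v{z}ej et
al.~\cite{bdlpr} asked the following.

\begin{question}\label{q:all}
Can a fixed positive fraction of the maximin share be guaranteed to all agents
on all connected graphs?
\end{question}

Their main results answer this question for three classes containing
arbitrarily large induced stars. The purpose of this paper is to prove those
results more simply.

\subsection{Our contribution}

The first class consists of the \emph{block-cactus graphs}, whose blocks are
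cycles and complete graphs. The following is Theorem~2 of~\cite{bdlpr}.

\begin{theorem}\label{thm:cactus}
On a connected block-cactus graph, any agents can be given connected bundles
worth at least $\frac12$ of their maximin shares.
\end{theorem}

The original proof rests on a reduction to agents who find every single good
small \cite[Lemma~6]{bdlpr}, which needs an algorithm that distributes the
agents among the components of a graph. An induction follows. Its base case is
quoted from~\cite{ag,lt}, and its step either contracts a terminal block and
invokes the reduction again, or cuts bundles from a path through that block.
We borrow these two operations but perform them in one step. We also use a
different induction hypothesis: the graph may be disconnected, and each agent's
target is fixed once and never recomputed. The distribution algorithm, the
quoted base case, and the division into two cases all become unnecessary.

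The second class is that of complete multipartite graphs.

\begin{theorem}\label{thm:multi}
On a complete multipartite graph with two or more parts, any agents can be
given connected bundles worth at least $\frac12$ of their maximin shares.
\end{theorem}

Theorem~3 of~\cite{bdlpr} gives $\frac14$. Its proof splits both the graph and
the agents in two, allocates each side separately, and then restores
connectivity with spare vertices. We start every bundle with an edge, after
which it stays connected whatever is added.

The third class is that of split graphs.

\begin{theorem}\label{thm:split}
On a connected split graph, any agents can be given connected bundles worth at
least $\frac12$ of their maximin shares.
\end{theorem}

Theorem~4 of~\cite{bdlpr} gives $\frac{3}{7\cdot2^k-3}$ for agents of at most
$2^k$ \emph{types}, that is, with at most $2^k$ distinct utility functions. For
$k\ge1$ this fraction is at most $\frac3{11}$, so Theorem~\ref{thm:split}
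implies that result. For $k=0$ the agents are identical, and a partition
attaining their common share gives everyone the full share. The proof
in~\cite{bdlpr} merges the partitions of the types in $k$ rounds, solves a
recurrence for the losses, and applies a $\frac34$-approximation theorem for
complete graphs. We replace these steps by one extremal choice.

\subsection{Related work}

The closest work is~\cite{bdlpr}, and we know of no other proofs of its
theorems. The use of disjoint bundles that need not cover a possibly
disconnected graph comes from Lonc~\cite{lonc} and is also present
in~\cite{bdlpr}. Giving away valuable goods first and filling bags with the
rest is standard when there is no graph (Amanatidis et al.~\cite{amns}, Ghodsi
et al.~\cite{ghodsi}). So is placing chosen goods in the bags before filling
them (Garg et al.~\cite{gmt}, Garg and Taki~\cite{gt}). Lemma~\ref{lem:sweep}
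is the usual discrete form of the moving knife of Dubins and Spanier~\cite{ds}.

For split graphs we maximize a vector lexicographically. This device is taken
from the alternating-tree arguments of Haxell~\cite{haxell} and of Asadpour et
al.~\cite{afs}. Passing vertices from one connected part to another recalls
Gy\H{o}ri's proof of the Gy\H{o}ri--Lov\'asz theorem~\cite{gyori}, and letting
an agent take over a bundle after trimming it recalls the last-diminisher
rule~\cite{steinhaus}. The set $W$ in that proof resembles the head of a
balanced crown decomposition, which Casel et al.~\cite{casel} developed for a
single weight function.

Among recent papers on neighboring problems, Bei et al.~\cite{bhs} study
ordinal maximin guarantees when the edges of a graph form a divisible resource,
and Bousquet et al.~\cite{bousquet} study a relaxation of envy-freeness with
connected bundles.

\section{Preliminaries}

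An \emph{instance} consists of a finite graph $G$ with vertex set $V$, not
necessarily connected, and $n$ agents. Agent $i$ has a utility function
$u_i\colon V\to\mathbb{R}_{\ge0}$, and $u_i(X):=\sum_{v\in X}u_i(v)$ for
$X\subseteq V$. A \emph{bundle} is a subset of $V$ that is empty or induces a
connected subgraph. For connected $G$, the maximin share of agent $i$ is
\[
\mms_i:=\max_{(P_1,\ldots,P_n)}\ \min_{j}\ u_i(P_j),
\]
where the maximum is over partitions of $V$ into $n$ bundles. Such a partition
$(A_1,\ldots,A_n)$ is a \emph{$\frac12$-mms-allocation} if
$u_i(A_i)\ge\half\mms_i$ for all $i$.

A \emph{block} of a graph is a maximal connected subgraph with no cut-vertex of
its own. A connected graph that is not a single block has a \emph{terminal
block}, that is, a block containing exactly one cut-vertex of the graph. A
graph is \emph{complete multipartite} if its vertices fall into independent
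\emph{parts} with all edges between different parts present. It is \emph{split}
if its vertices can be divided into a clique and an independent set. These two
classes and the class of block-cactus graphs are \emph{hereditary}, meaning
closed under taking induced subgraphs.

We work with fixed thresholds in place of maximin shares. A bundle $X$ is
\emph{full} for agent $i$ if $u_i(X)\ge1$, and a set $X$ \emph{satisfies} her
if $u_i(X)\ge\half$. An instance with $n\ge0$ agents is
\begin{itemize}
\item \emph{rich} if for each agent there are $n$ pairwise disjoint bundles
that are full for her;
\item \emph{solvable} if the agents can be given pairwise disjoint bundles that
satisfy them.
\end{itemize}
In neither case must the bundles cover $V$. A \emph{minimal counterexample} for
a class $\cG$ is an instance with the fewest vertices among the rich,
unsolvable instances on graphs in $\cG$. It necessarily has $n\ge1$.

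\begin{lemma}\label{lem:minimal}
Let $\cG$ be a hereditary class.
\begin{itemize}
\item[(i)] If $\cG$ has no minimal counterexample, then every instance on a
connected graph in $\cG$ has a $\frac12$-mms-allocation.
\item[(ii)] In a minimal counterexample, $u_i(v)<\half$ for all agents $i$ and
vertices $v$. Every full bundle contains an edge, and no vertex is isolated.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Give the empty bundle to the agents with $\mms_i=0$, and scale the other
utility functions so that $\mms_i=1$. These other agents form a rich instance,
which is solvable by assumption. Since the graph is connected, a solution
extends to a partition: repeatedly add an unassigned vertex to a bundle
containing one of its neighbors. (If all bundles are empty, give $V$ to any
agent.)

(ii) Suppose $u_i(v)\ge\half$, and give $\{v\}$ to $i$. Each of the other $n-1$
agents keeps $n-1$ disjoint full bundles in $G-v$. By minimality they can all
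be satisfied there, a contradiction. Hence a full bundle has more than one
vertex, and so contains an edge. An isolated vertex would lie in no full
bundle, and deleting it would give a smaller counterexample.
\end{proof}

Our only other tool cuts a sequence of small sets into pieces. An agent is
\emph{waiting} if she currently holds no set.

\begin{lemma}\label{lem:sweep}
Let $X_1,\ldots,X_r$ be pairwise disjoint sets, none of which satisfies any
agent in a set $M$. The sequence can be cut into consecutive segments, with
unions $L_1,\ldots,L_\ell,R$ in this order ($\ell\ge0$, and $R$ may be empty),
so that $L_1,\ldots,L_\ell$ can be given to distinct agents of $M$ whom they
satisfy, and every other agent $i\in M$ has
\[
u_i(L_1\cup\dots\cup L_\ell)\le\ell
\qquad\text{and}\qquad u_i(R)<\half .
\]
\end{lemma}

\begin{proof}
As long as possible, cut off the shortest initial segment of the remaining
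sequence whose union satisfies a waiting agent of $M$, and give it to her. An
agent still waiting at the end is not satisfied by the remainder $R$. She
values each $L_j$ below $1$, since neither its last set nor the rest of it
satisfies her.
\end{proof}

\section{Block graphs and cactus graphs}

We begin with Theorem~\ref{thm:cactus}, now stated in the above terms.

\setcounter{theorem}{0}
\begin{theorem}
Every instance on a connected block-cactus graph has a
$\frac12$-mms-allocation.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:minimal}, it is enough to rule out a minimal counterexample.
Suppose there is one, and consider a component of its graph $G$. Let $B$ be the
vertex set of a terminal block of this component, and let $v$ be the cut-vertex
in $B$. If the component is a single block, let $B$ be its vertex set and let
$v\in B$ be arbitrary. The set $B':=B\setminus\{v\}$ is nonempty, as $G$ has no
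isolated vertex, and all edges leaving $B'$ end at $v$.

Since the block is a cycle or a complete graph, it has a Hamiltonian path
$v_1,\ldots,v_r,v$. Apply Lemma~\ref{lem:sweep} to
$\{v_1\},\ldots,\{v_r\}$ and all the agents. Some $\ell\ge0$ agents receive
subpaths that satisfy them, the set $R\cup\{v\}$ is connected, and every
waiting agent $i$ has
\begin{equation}\label{eq:block}
u_i(B')\le\ell+u_i(R)<\ell+1 .
\end{equation}
Form an instance on $G-B'$ with the $n-\ell$ waiting agents, moving the value
of $R$ to $v$. That is, put $u_i'(v):=u_i(v)+u_i(R)$ and $u_i'(w):=u_i(w)$ for
$w\ne v$.

We show that this instance is rich. Fix a waiting agent $i$ and $n$ disjoint
full bundles for her in $G$. By~\eqref{eq:block}, at most $\ell$ of them lie
inside $B'$. At most one other bundle $Q$ meets $B'$, because such a bundle
contains $v$. The bundles that avoid $B'$ remain full, so we are done unless
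exactly $\ell$ bundles lie inside $B'$ and $Q$ exists. Then
\[
u_i(Q\cap B')\le u_i(B')-\ell\le u_i(R),
\]
and therefore $u_i'(Q\setminus B')\ge u_i(Q)\ge1$. The set $Q\setminus B'$ is
connected, since a path with both ends outside $B'$ could visit $B'$ only by
using $v$ twice. Together with the $n-\ell-1$ bundles avoiding $B'$, it gives
$n-\ell$ disjoint full bundles.

By minimality, the new instance has a solution. Add $R$ to the bundle
containing $v$, if there is one. Now all $n$ agents hold disjoint bundles that
satisfy them in the original instance, a contradiction.
\end{proof}

\section{Complete multipartite graphs}

Next we prove Theorem~\ref{thm:multi}.

\begin{theorem}
Every instance on a complete multipartite graph with two or more parts has a
$\frac12$-mms-allocation.
\end{theorem}

\begin{proof}
Such a graph is connected, so by Lemma~\ref{lem:minimal} it is enough to rule
out a minimal counterexample for the class of complete multipartite graphs.
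Suppose there is one. Taking an edge from each of $n$ disjoint full bundles of
one agent, we get disjoint edges $e_1,\ldots,e_n$, viewed as pairs of vertices.
Each is worth less than $1$ to every agent. The ends of $e_j$ lie in different
parts, so every other vertex is adjacent to at least one of them. Thus every
superset of $e_j$ is a bundle.

For $j=1,\ldots,n$, start a bag with $e_j$. While the bag satisfies no waiting
agent, add to it an unused vertex outside $e_1\cup\dots\cup e_n$. Then give the
bag to a waiting agent whom it satisfies. The agents still waiting value this
bag below $1$: either it equals $e_j$, or neither its last vertex nor the rest
of it satisfies them.

Suppose we run out of vertices in round $j$. Then $V$ is the union of the $j-1$
finished bags, the current bag, and $e_{j+1},\ldots,e_n$. A waiting agent $i$
values each of these $n$ sets below $1$, whereas richness gives $u_i(V)\ge n$.
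Hence all $n$ rounds are completed and the instance is solvable, a
contradiction.
\end{proof}

\section{Split graphs}

It remains to prove Theorem~\ref{thm:split}. We will divide the graph into
stars, give single stars to some agents, and share the other stars by
Lemma~\ref{lem:sweep}.

\begin{theorem}
Every instance on a connected split graph has a $\frac12$-mms-allocation.
\end{theorem}

\begin{proof}
Again, suppose there is a minimal counterexample. Divide its vertices into a
clique $K$ and an independent set $I$. By Lemma~\ref{lem:minimal}(ii), each
vertex of $I$ has a neighbor, and all its neighbors lie in $K$. Attaching each
vertex of $I$ to one of its neighbors partitions $V$ into \emph{stars}. A star
consists of a \emph{center} in $K$ and the \emph{leaves} attached to it, if
any. As $K$ is a clique, every union of stars is a bundle.

A \emph{configuration} consists of
\begin{itemize}
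\item such a partition into stars;
\item an assignment of some number $m$ of the stars to $m$ distinct agents whom
they satisfy; the other stars are \emph{free}, and $S_0$ denotes their union;
\item a list $S_1,\ldots,S_t$ of $t\ge0$ distinct assigned stars, in which each
$S_j$ has a leaf with a neighbor in $S_0\cup\dots\cup S_{j-1}$.
\end{itemize}
Configurations exist (take $m=t=0$), and there are finitely many. Choose one
for which the vector
\[
(m,|S_0|,|S_1|,\ldots,|S_t|,0,0,\ldots)
\]
is lexicographically largest.

\begin{claim}
For every waiting agent $i$:
\begin{itemize}
\item[(i)] no free star satisfies $i$;
\item[(ii)] $u_i(S_j)<1$ for $1\le j\le t$;
\item[(iii)] $u_i(S_0)\ge n-m$.
\end{itemize}
\end{claim}

\noindent\emph{Proof of the Claim.}
(i) Otherwise we could assign that star to $i$ and take the empty list,
increasing $m$.

(ii) Suppose $u_i(S_j)\ge1$. Let $x$ be a leaf of $S_j$ with a neighbor
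$w\in S_h$, where $0\le h<j$. Since $u_i(x)<\half$, the star
$S_j\setminus\{x\}$ satisfies $i$. Reattach $x$ to $w$, assign
$S_j\setminus\{x\}$ to $i$ in place of the former owner of $S_j$, and keep only
the first $h$ stars of the list. No star other than $S_j$ has lost a vertex, so
this is again a configuration. The entry $|S_h|$ of the vector has grown and
all earlier entries are unchanged, contrary to our choice.

(iii) Let $S:=S_0\cup\dots\cup S_t$, and let $W:=K\setminus S$ be the set of
centers of the $m-t$ assigned stars that are not on the list. A leaf of such a
star has no neighbor in $S$, for otherwise appending the star to the list would
increase the vector. So all its neighbors are in $W$. A full bundle is
connected and has more than one vertex, so if it avoids $W$, then it avoids
these leaves too and lies in $S$. At most $m-t$ of the $n$ disjoint full
bundles of agent $i$ meet $W$. Hence $u_i(S)\ge n-m+t$, and (ii) gives
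$u_i(S_0)\ge n-m$. The Claim is proved.

\medskip
By (i), we may apply Lemma~\ref{lem:sweep} to the free stars, in any order, and
the $n-m$ waiting agents. The $\ell$ sets it hands out are unions of free
stars, so they are bundles disjoint from the assigned stars. If some agent $i$
were still waiting, we would have $\ell\le n-m-1$ and
$u_i(S_0)<\ell+\half<n-m$, contrary to (iii). So all agents are satisfied, a
contradiction.
\end{proof}

\section{Final remarks and open problems}

The proof of Theorem~\ref{thm:cactus} uses two facts about the class: it is
hereditary, and each block has a Hamiltonian path ending at any prescribed
vertex. It therefore applies unchanged to the graphs whose $2$-connected
induced subgraphs all have Hamiltonian cycles. In particular, every instance on
a connected outerplanar graph has a $\frac12$-mms-allocation.

We have been concerned only with existence. The proof for split graphs suggests
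a local search, but we have not bounded its number of steps by a polynomial.
Nor do we claim that $\frac12$ is the best ratio for any of the three classes.

Question~\ref{q:all} is not settled here. Since the same constant has appeared
for three quite different classes, we end with a sharper form of it.

\begin{question}
Does every instance on a connected graph have a $\frac12$-mms-allocation? Is
this true at least for chordal graphs, which include both block graphs and
split graphs?
\end{question}

\end{document}
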